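\documentclass{amsart}

\title[Proper Embeddings by Shears]{Embedding Bordered Riemann Surfaces Properly into $\mathbb{C}^2$ by Shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\def\a{{\alpha}}
\def\d{{\delta}}
\def\e{{\epsilon}}
\def\Aut{{\mathrm{Aut}}}

\begin{document}

\begin{abstract}
We give a short proof of Wold's theorem that a bordered submanifold of $\CC^2$ with an exposed point on each boundary curve embeds properly into $\CC^2$. The boundary is moved out of a ball one piece at a time, by shears. For bounded surfaces the proof needs no theorem from several complex variables and no exposed points, so it also gives the stronger theorem of Forstneri\v{c} and Wold.
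\end{abstract}

\maketitle

\section{Introduction, Results and Notation}

Our subject is the passage from a holomorphic embedding of a bordered Riemann surface in $\CC^2$ to a proper one. By a \emph{bordered submanifold} we mean a Riemann surface $M\subset\CC^2$ whose closure $\overline M$ is a smoothly embedded surface with boundary $\partial M=\overline M\setminus M$. After work of Globevnik and Stens\o nes \cite{gs} on planar domains, and of \v{C}erne and Forstneri\v{c} \cite{cf} on surfaces in a cylinder, Wold \cite{w2} proved Theorem \ref{main} below. His proof has two parts:

\smallskip
(a) Send one point of each boundary curve to infinity, and use Stolzenberg's theorem \cite{st} on the analytic structure of hulls to control the hulls of compact pieces of the surface.

(b) Move long arcs of the opened boundary out of a ball by an isotopy, approximate the isotopy using Stolzenberg's theorem and Anders\'en--Lempert theory, and correct the ends by a shear \cite[Lemma 1]{w1}. Repeat this to get a Fatou--Bieberbach domain.
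\smallskip

The later proofs known to us, in \cite{klw}, \cite{fw}, \cite{fbook} and \cite{af}, keep both parts. We give a different proof.

\begin{theorem}[Wold]\label{main}
Let $M\subset\CC^2$ be a bordered submanifold whose boundary consists of smooth Jordan curves $\partial_1,\dots,\partial_m$. Suppose that each $\partial_i$ contains a point $p_i$ which is regular for $\pi_1|_{\overline M}$ and is the only point of $\overline M$ on the line $\pi_1^{-1}(\pi_1(p_i))$. Then $M$ has a proper holomorphic embedding into $\CC^2$.
\end{theorem}

The points $p_i$ are called \emph{exposed}. Forstneri\v{c} and Wold \cite{fw} showed that a bounded surface can always be given exposed points, using conformal maps onto domains with thin spikes and a gluing lemma for biholomorphic maps. With Theorem \ref{main} this gave them the following result, which we prove directly.

\begin{theorem}[Forstneri\v{c}--Wold]\label{bounded}
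Every bounded bordered submanifold of $\CC^2$ has a proper holomorphic embedding into $\CC^2$.
\end{theorem}

The boundary is opened in (a) because the approximation in (b) needs polynomial convexity, which a closed curve bounding $M$ does not have. Our main point is that the isotopy is unnecessary, and closed curves can be moved as they are. In this paper a \emph{real curve} is a closed subset of $\CC^2$ that is a smooth submanifold of real dimension one. It may be disconnected and may have endpoints.

\begin{theorem}\label{move}
Let $\Gamma$ be a real curve on which $\pi_2$ is bounded, for instance a compact one. Let $K,E\subset\CC^2$ be compact, with $\widehat K\cap\Gamma=\emptyset$, and let $\e>0$. Then there is $\Phi\in\Aut(\CC^2)$ with $\|\Phi-\id\|_K<\e$ and $\Phi(\Gamma)\cap E=\emptyset$.
\end{theorem}

The idea is this. Each point of $\Gamma$ lies, in suitable global coordinates, outside a cylinder $\{|z|<r\}$ that contains $K$. One shear then removes the whole part of $\Gamma$ outside the cylinder, without bringing back what was removed before. Finitely many such steps dispose of $\Gamma$.

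Sections 2--4 prove Theorems \ref{move} and \ref{bounded}, and hence Theorem \ref{main} for bounded $M$. The function theory quoted there is in one variable: the theorems of Runge and Mergelyan, and Ahlfors' inner function. Theorem \ref{main} also allows $M$ to be unbounded, and it is applied in that form in \cite{w2}. This case is settled in Section 5. Only there do we use the exposed points and, as in \cite{w2}, results of Stolzenberg and Rossi.

Several ingredients are borrowed. The limit in Section 2 is the usual push-out argument; see \cite{f99} and \cite{af}. Lemma \ref{point} is a known consequence of Anders\'en--Lempert theory \cite{an,al,fr}, which we prove by Anders\'en's method. Lemma \ref{shear} combines the Mergelyan shear of \cite[Lemma 1]{w1} (see also \cite{bf}) with shears by high powers, as in \cite{gs}. What we believe to be new is this combination, which needs no condition on the projection of the curve, its repeated use along a covering of $\Gamma$, and the explicit perturbation in Lemma \ref{perturb}.

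We write $(z,w)$ for the coordinates on $\CC^2$ and $\pi_1,\pi_2$ for the projections. The open ball and disk of radius $r$ about the origin are $B_r$ and $\triangle_r$. The supremum norm on $K$ is $\|\cdot\|_K$, and $\widehat K$ is the polynomially convex hull of $K$.

\section{Automorphisms and Proper Embeddings}

Let $M$ be an open Riemann surface. For $n\geq1$ let $\mathcal F_n$ be a family of injective holomorphic immersions $F\colon M\to\CC^2$ for which $\{|F|\leq n\}$ is compact. Consider the following property.

\smallskip
\emph{Condition $(*)$}: For all $n\geq 1$, $F\in\mathcal F_n$, compact $L\subset M$ and $\e>0$, there are $G\colon M\to\CC^2$ and $\Phi\in\Aut(\CC^2)$ such that
$$
\|G-F\|_M<\e,\qquad \|\Phi-\id\|_{\overline B_n\cup G(L)}<\e,\qquad \Phi\circ G\in\mathcal F_{n+1}.
$$

\begin{proposition}\label{limit}
If $\mathcal F_1\neq\emptyset$ and $(*)$ holds, then $M$ has a proper holomorphic embedding into $\CC^2$.
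\end{proposition}

\begin{proof}
Start with $F_1\in\mathcal F_1$, $L_0=\emptyset$ and $\e_0=1/2$. Given $F_n\in\mathcal F_n$, choose a compact set $L_n$ whose interior contains $L_{n-1}$, the set $\{|F_n|\leq n\}$, and the $n$th term of a fixed exhaustion of $M$. Choose $0<\e_n\leq\e_{n-1}/2$ so small that every holomorphic map within $4\e_n$ of $F_n$ on $L_n$ is an injective immersion on $L_{n-1}$. Apply $(*)$ to $F_n,L_n,\e_n$, and put $F_{n+1}=\Phi\circ G$.

We have $\|F_{n+1}-F_n\|_{L_n}<2\e_n$. So $F=\lim F_n$ exists, $\|F-F_n\|_{L_n}\leq4\e_n$, and $F$ is an injective holomorphic immersion.

At the $n$th step, $\Phi(\overline B_{n-\e_n})\supset\overline B_{n-2\e_n}$, by Brouwer's theorem applied to $x\mapsto y+x-\Phi(x)$ for $|y|\leq n-2\e_n$. Since $\Phi$ is injective and $|G|>n-\e_n$ off $L_n$, we get $|F_{n+1}|>n-2\e_n$ off $L_n$. Hence $|F|>n-4\e_n\geq n-1$ on $L_{n+1}\setminus L_n$, and $F$ is proper.
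\end{proof}

\section{Proof of Theorem \ref{move}}

\begin{lemma}\label{point}
If $K\subset\CC^2$ is compact and $p\notin\widehat K$, there is $\a\in\Aut(\CC^2)$ with $|\pi_1(\a(p))|>\|\pi_1\circ\a\|_K$.
\end{lemma}

\begin{proof}
Write $p=(z_0,w_0)$. Choose a polynomial $P$ and a compact neighborhood $K'$ of $K$ with $|P(p)|>1>\|P\|_{K'}$. By the maximum principle, the component of $z_0$ in $\{z:|P(z,w_0)|>1\}$ is unbounded. So it contains a smooth path $\lambda\colon[0,1]\to\CC$ with $\lambda(0)=z_0$ and $|\lambda(1)|>\|\pi_1\|_{K'}$. Put
$$
H_t(z,w)=\lambda'(t)\,(w-w_0)\Bigl(\frac{P(z,w)}{P(\lambda(t),w_0)}\Bigr)^N,
\qquad V_t=(\partial_wH_t,-\partial_zH_t).
$$
Then $t\mapsto(\lambda(t),w_0)$ is a trajectory of $V_t$. As $N\to\infty$ we have $V_t\to0$ on $K'$, uniformly in $t$. Fix $N$ so large that trajectories starting in $K$ stay in $K'$ for $0\leq t\leq1$. The time-one map then satisfies the required strict inequality, and it remains to approximate this map on $K\cup\{p\}$ by automorphisms.

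By Vandermonde's determinant, the powers $(z+jw)^k$ with $0\leq j\leq k\leq d$ form a basis of the polynomials of degree at most $d$. Expanding $H_t$ in such a basis gives a finite sum $V_t=\sum_jq_{j,t}(z+jw)\cdot(j,-1)$, where the $q_{j,t}$ are polynomials depending smoothly on $t$. Each map
$$
(z,w)\mapsto(z,w)+\tau\, q_{j,t}(z+jw)\cdot(j,-1)
$$
preserves $z+jw$, and so is an automorphism. The composition $A_{t,\tau}$ of these maps over $j$ equals $\id+\tau V_t+O(\tau^2)$, locally uniformly. By the convergence of Euler's method, $A_{(n-1)/n,1/n}\circ\dots\circ A_{0,1/n}$ tends to the time-one map uniformly on $K\cup\{p\}$.
\end{proof}

\begin{lemma}\label{shear}
Let $\Gamma$ be a real curve on which $\pi_2$ is bounded. Let $K$, $E$ and $S\subset\Gamma\setminus E$ be compact, with $E$ polynomially convex, and let $r>\|\pi_1\|_K$. Then there are automorphisms, arbitrarily close to the identity on $K$, which map $S\cup(\Gamma\cap\{|z|\geq r\})$ into $\CC^2\setminus E$.
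\end{lemma}

\begin{proof}
We use a shear $(z,w)\mapsto(z,w+g(z))$. Choose $C>\|\pi_2\|_\Gamma+\|\pi_2\|_E$. A point of $\Gamma$ at which $|g|\geq C$ is mapped outside $E$. So we want $g$ to pass from $0$ to large values while steering $S$ around $E$, and then to stay large on $\Gamma$.

\smallskip
\emph{Choice of a circle.} The function $-(z-z')/(w-w')$ is smooth on the real surface of pairs $(z,w),(z',w')\in\Gamma$ with $w\neq w'$. By Sard's theorem it has regular values $c$ arbitrarily near $0$, and these have countable preimages. Replacing the coordinate $z$ by $z+cw$ and decreasing $r$ slightly, we may assume that $\pi_1$ identifies only countably many pairs of points of $\Gamma$.

Note that $\pi_1|_\Gamma$ is proper. By Sard's theorem again, there is $\rho\in(\|\pi_1\|_K,r)$ such that $\Gamma$ crosses $\{|z|=\rho\}$ transversally, at finitely many points $x_i$ which are not endpoints and have distinct first coordinates. For small $\d>0$, the set $\Gamma\cap\{\rho\leq|z|\leq\rho+3\d\}$ consists of arcs $\gamma_i$ that start at $x_i$, are parametrized by $|z|$, and have disjoint projections. On these arcs $\arg z$ is a Lipschitz function of $\log|z|$, with a constant $a>0$ independent of $\d$. Put
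$$
\eta=1-e^{-1/a},\qquad T=(C+1)/\eta .
$$

\emph{Steering around $E$.} If $x_i\notin E$, the set $\{t\in\CC:x_i+(0,t)\in E\}$ contains neither $0$ nor $T$. It is polynomially convex, so its complement contains a path $\lambda_i$ from $0$ to $T$. If $x_i\in E$, then $x_i\notin S$, and we let $\lambda_i$ be any path from $0$ to $T$. Fix $\d$ so small that $\rho+\d<r$ and
$$
x+(0,t)\notin E\qquad\text{for all } x\in S\cap\gamma_i,\ t\in\lambda_i .
$$
The compact set $D=\overline\triangle_\rho\cup\bigcup_i\pi_1(\gamma_i)$ has connected complement. Define a continuous function $g_0$ on $D$ as follows. It vanishes on $\overline\triangle_\rho$. On $\pi_1(\gamma_i)$ it runs through $\lambda_i$ while $\rho\leq|z|\leq\rho+\d$, and equals $T$ afterwards. By Mergelyan's theorem, choose a polynomial $g_1$ close to $g_0$ on $D$, with error less than $1$. Put
$$
g=g_1+T\zeta^N,\qquad \zeta=z/(\rho+2\d).
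$$
If the error is small and $N$ is large, then $g$ is as close as we like to $g_0$ on $D\cap\overline\triangle_{\rho+\d}$. The shear is then close to the identity on $K$, and it maps the compact set $S\cap\{|z|\leq\rho+\d\}$ outside $E$. It remains to make $|g|\geq C$ on $\Gamma\cap\{|z|\geq\rho+\d\}$.

\smallskip
\emph{Staying large.} For large $N$ we have $|g|\geq C$ on all of $\{|z|\geq\rho+3\d\}$. On the part of $\gamma_i$ where $|z|\geq\rho+\d$ we have $|g|\geq T|1+\zeta^N|-1$, so it suffices that $|1+\zeta^N|\geq\eta$ on $\gamma_i$.

Let $\zeta_i$ be the value of $\zeta$ at the point of $\gamma_i$ where $|\zeta|=1$. By the pigeonhole principle there are arbitrarily large $N$ with $|\arg\zeta_i^N|<1/2$ for all $i$. Take such an $N$. At points of $\gamma_i$ where $\bigl|\log|\zeta^N|\bigr|>1/a$ we have $|1+\zeta^N|\geq\bigl|1-|\zeta^N|\bigr|\geq\eta$. At the other points the Lipschitz bound gives $|\arg\zeta^N|<1/2+1<\pi/2$, and so $|1+\zeta^N|>1$.
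\end{proof}

\begin{proof}[Proof of Theorem \ref{move}]
We may take $E$ to be a closed ball. Suppose first that $\Gamma$ is compact. By Lemma \ref{point} and compactness, $\Gamma$ is covered by finitely many sets
$$
S_j=\Gamma\cap\{|\pi_1\circ\a_j|\geq r_j\},\qquad \a_j\in\Aut(\CC^2),\quad r_j>\|\pi_1\circ\a_j\|_K .
$$
Assume that $\Phi\in\Aut(\CC^2)$ satisfies $\|\Phi-\id\|_K<\e$ and maps $S=S_1\cup\dots\cup S_{j-1}$ outside $E$. For $j=1$ the identity will do. Apply Lemma \ref{shear} in the coordinates $\a_j$, with $r=r_j$ and with the polynomially convex set $\Phi^{-1}(E)$ in place of $E$. We get an automorphism $s$ such that $\Phi\circ s$ maps $S\cup S_j$ outside $E$ and $\|\Phi\circ s-\id\|_K<\e$. Induction on $j$ finishes this case.

For noncompact $\Gamma$, choose a generic $r>\|\pi_1\|_K$, so that $S=\Gamma\cap\{|z|\leq r\}$ is a compact real curve. Apply the compact case to $S$, and then perform the inductive step once more, in the original coordinates.
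\end{proof}

\section{Bounded Surfaces -- Proof of Theorem \ref{bounded}}

Let $\overline M$ be compact. In this section an \emph{embedding} is a $\mathcal C^1$ embedding $\overline M\to\CC^2$ that is holomorphic on $M$. Any map $\overline M\to\CC^2$ that is holomorphic on $M$ and sufficiently $\mathcal C^1$-close to an embedding is again one.

As usual (see \cite[Section 1]{af}), we regard $M$ as a domain with real analytic boundary in its double $\mathcal R$, a compact Riemann surface. Fix a point $q$ of the connected set $\mathcal R\setminus\overline M$. Then $\mathcal R_0=\mathcal R\setminus\{q\}$ is a smooth affine algebraic curve in some $\CC^d$. We quote two classical facts.

\smallskip
\emph{Runge--Mergelyan} \cite{roy}, \cite[Theorem 16]{ffw}: A $\mathcal C^1$ function on $\overline M$ that is holomorphic on $M$ is a $\mathcal C^1(\overline M)$-limit of meromorphic functions on $\mathcal R$ with no pole except at $q$.

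\emph{Ahlfors} \cite{ah}: There is a function $h$, holomorphic near $\overline M$, with $|h|<1$ on $M$ and $|h|=1$ on $\partial M$.
\smallskip

To apply Theorem \ref{move} we must keep the boundary off a certain hull. We place the surface in an algebraic curve, and then lift its boundary off that curve while hardly moving the interior. The polynomials that detect this have the familiar form of a defining function times a high power (compare \cite{f99}).

\begin{lemma}\label{perturb}
Let $F$ be an embedding with $|F|>r>0$ on $\partial M$, and let $L\subset M$ be compact. Then $F$ is a $\mathcal C^1$-limit of embeddings $G$, holomorphic near $\overline M$, such that $G(\partial M)$ misses the polynomially convex hull of $\overline B_r\cup G(L)$.
\end{lemma}

\begin{proof}
We may assume that $F$ is meromorphic on $\mathcal R$ with its only pole at $q$. After adding a small generic linear map $\CC^d\to\CC^2$, we may also assume that $F(x)\neq F(y)$ whenever $x\in\partial M$ and $y\in\mathcal R_0\setminus\{x\}$. Indeed, each pair $(x,y)$ excludes an affine space of linear maps of real codimension four, and the pairs form a manifold of real dimension three.

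The map $F\colon\mathcal R_0\to\CC^2$ is proper, and its image is the zero set of an irreducible polynomial $Q$. Each point of $F(\partial M)$ has a single preimage, at which $F$ is an immersion. So the image is smooth there, and $dQ\neq0$ on $F(\partial M)$. The kernels of $dQ$ along $F(\partial M)$ form a null set in $\mathbb P^1$. Hence there is $v\in\CC^2$ with $dQ(v)\neq0$ everywhere on $F(\partial M)$. Put
$$
G_k=F+k^{-3}h^{k^2}v .
$$
Then $G_k\to F$ in $\mathcal C^1(\overline M)$. So for large $k$ the map $G_k$ is an embedding, and $|G_k|\geq r'$ on $\partial M$ for a fixed $r'>r$. Let $\theta=\|h\|_L<1$. Since $Q\circ F=0$, Taylor's formula gives
$$
|Q\circ G_k|\geq ck^{-3}\ \text{ on }\partial M,\qquad |Q\circ G_k|\leq C\theta^{k^2}\ \text{ on }L
$$
for large $k$. For $y\in G_k(\partial M)$ consider the polynomial $P(x)=Q(x)\bigl(\langle x,y\rangle/|y|^2\bigr)^k$. With positive constants $c,C$ independent of $k$ and $y$, we have
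$$
|P(y)|\geq ck^{-3},\qquad \|P\|_{\overline B_r}\leq C(r/r')^k,\qquad \|P\|_{G_k(L)}\leq C^k\theta^{k^2}.
$$
For large $k$ the first bound exceeds the other two, so $G=G_k$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $\mathcal F_n$ consist of the restrictions to $M$ of embeddings with $|F|>n$ on $\partial M$. A translate of the inclusion lies in $\mathcal F_1$. To verify $(*)$, take $G$ from Lemma \ref{perturb} with $r=n$. Then take $\Phi$ from Theorem \ref{move} with $\Gamma=G(\partial M)$, $K=\overline B_n\cup G(L)$ and $E=\overline B_{n+1}$. Proposition \ref{limit} completes the proof.
\end{proof}

\section{Unbounded Surfaces -- Proof of Theorem \ref{main}}

Let $M$ be as in Theorem \ref{main}. If $M$ is unbounded, the perturbation above is not available, and we control hulls by opening the boundary curves, as Wold does. We use a polynomial map in place of his rational shear, so that the new surface is closed whatever the ends of $M$ may be.

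Put $a_i=\pi_1(p_i)$, choose $c\in\CC$ different from every $\pi_2(p_i)$, and define
$$
\beta(z,w)=\Bigl(w,\ c+z\prod_{i=1}^m(w-a_i)\Bigr).
$$
This map sends each line $\{w=a_i\}$ to the point $(a_i,c)\notin\overline M$. It takes the complement of these lines biholomorphically onto the complement of the lines $\{z=a_i\}$. Hence the closed set $X=\beta^{-1}(\overline M)$ is a smooth surface diffeomorphic to $\overline M\setminus\{p_1,\dots,p_m\}$. Its interior $M'$ is biholomorphic to $M$. Its boundary $\Gamma$ is a real curve consisting of $m$ copies of $\RR$, and $\pi_2=\pi_1\circ\beta$ is bounded on $\Gamma$.

The next lemma is the part of \cite[Proposition 1]{w2} that we need. Our proof uses the following two results, but not the analytic structure of hulls.

\smallskip
\emph{Stolzenberg} \cite{st}: The union of a polynomially convex compact set and finitely many disjoint smooth compact arcs in its complement is polynomially convex.

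\emph{Rossi} \cite{ro}: Let $Z$ be compact, $U$ an open ball, and $f$ holomorphic near $\overline U$. Then on $\widehat Z\cap U$, $|f|$ is bounded by its maximum on $(\widehat Z\cap\partial U)\cup(Z\cap\overline U)$.

\begin{lemma}\label{hull}
Let $K\subset\CC^2\setminus\Gamma$ be compact and polynomially convex, and let $L\subset M'$ be compact. Then $Y=\widehat{K\cup L}$ misses $\Gamma$.
\end{lemma}

\begin{proof}
We first show that $Y\subset K\cup X$. Let $W$ be the closure of $Y\setminus X$. Around any point outside $K\cup\Gamma$ choose a small ball $U$ whose closure misses $K\cup\Gamma$, and a function $f$, holomorphic near $\overline U$, whose zero set there is $X\cap\overline U$. Let $P$ be a polynomial with $|P|\leq1$ on $W\cap\partial U$. Rossi's principle gives $|fP^k|\leq\|f\|_{\overline U}$ on $Y\cap U$ for all $k$, and hence $|P|\leq1$ on $W\cap U$.

Thus the Shilov boundary of the polynomials on $W$ lies in $K\cup\Gamma$. Being compact, it lies in $K\cup\Gamma'$, where $\Gamma'$ consists of one compact arc in each component of $\Gamma$. By Stolzenberg's theorem $W\subset K\cup\Gamma'$, and so $Y\subset K\cup X$.

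Now suppose that $x\in Y\cap\Gamma$. The tangent plane of $X$ at $x$ is a complex line. So there is a complex affine function $\ell$ with $\ell(x)=0$ that maps a neighborhood of $x$ in $X$ diffeomorphically onto one side of a smooth arc through $0$. We may take the positive real axis to be the outer normal. For a small ball $U$ centered at $x$, the set $\ell(X\cap\partial U)$ then misses $[0,\infty)$. By Runge's theorem, $x$ is not in the hull of $X\cap\partial U$. This set contains $Y\cap\partial U$, and $\overline U$ misses $K\cup L$, which contradicts Rossi's principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal F_n$ consist of the restrictions to $M'$ of automorphisms $\Psi$ with $\Psi(\Gamma)\cap\overline B_n=\emptyset$. The set $M'\cap\Psi^{-1}(\overline B_n)$ is compact because $X$ is closed, and $\mathcal F_1$ contains a translation because $\pi_2$ is bounded on $\Gamma$.

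Let $F=\Psi|_{M'}\in\mathcal F_n$ and let $L\subset M'$ be compact. By Lemma \ref{hull}, the hull of $\Psi^{-1}(\overline B_n)\cup L$ misses $\Gamma$. Theorem \ref{move} gives an automorphism $s$, as close as we like to the identity on this set, with $s(\Gamma)\cap\Psi^{-1}(\overline B_{n+1})=\emptyset$. Then $(*)$ holds with $G=F$ and $\Phi=\Psi\circ s\circ\Psi^{-1}$. By Proposition \ref{limit}, $M'$ embeds properly into $\CC^2$, and therefore so does $M$.
\end{proof}

\end{document}
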